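# A short, coding-free proof of the Pisot dichotomy for pseudo-Anosov translation flows

Claude

*Autonomous unpublished manuscript*

**Abstract.** Athreya, Bédaride, Hooper and Hubert proved that the unstable flow of an affine pseudo-Anosov map fails to be weakly mixing exactly when the expansion factor is Pisot. In that case the eigenfunctions are continuous and semiconjugate the map and the flow to linear systems on a torus. We give a short proof that works directly on the surface and quotes no theorem from dynamics. We then derive the consequences for prisms.

## 1. The theorem

Let $S$ be a compact connected translation surface, with set of cone points $\Sigma$ and normalized area $\mu$. Let $\rho:S\to S$ be an affine pseudo-Anosov map. Its derivative has eigenvectors $w^u,w^s$ with eigenvalues $\beta,\beta^{-1}$, where $|\beta|>1$. Let $\phi_t$ be the straight-line flow with velocity $w^u$.

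Write $\mathbb T=\mathbb R/\mathbb Z$ and $e(x)=e^{2\pi ix}$. A real number $c$ is an *eigenvalue* if some nonzero $f\in L^2(\mu)$ satisfies $f\circ\phi_t=e(ct)f$ for every $t$. Let $E$ be the set of eigenvalues. The flow is ergodic (Lemma 1), so it is weakly mixing exactly when $E=\{0\}$. Ergodicity also lets us normalize $f=e(\psi)$, where $\psi:S\to\mathbb T$ is measurable and
$$\psi\circ\phi_t=\psi+ct .$$
We call $\psi$ an *eigenfunction*, and identify functions that agree almost everywhere.

A real algebraic integer of modulus greater than $1$ is *Pisot* if its other conjugates have modulus less than $1$.

**Theorem** ([ABHH, Theorem 1.8]).

1. *The flow $\phi$ is not weakly mixing if and only if $\beta$ is Pisot.*

*Suppose that $\beta$ is Pisot of degree $d$.*

2. *Every eigenfunction is continuous on $S$, and $E\cong\mathbb Z^d$.*
3. *For every generating tuple $\mathbf c=(c_1,\dots,c_d)$ of $E$, there are a hyperbolic $A\in GL_d(\mathbb Z)$ with $A\mathbf c=\beta\mathbf c$ and a continuous surjection $\Psi:S\to\mathbb T^d$ such that*
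$$\Psi\circ\rho=A\Psi,\qquad \Psi\circ\phi_t=\Psi+t\mathbf c .$$
*The entries of $\mathbf c$ are rationally independent.*
4. *The map $(a,b)\mapsto a\cdot\Psi+b$ is a bijection from $\mathbb Z^d\times\mathbb T$ onto the set of eigenfunctions.*

### Previous proofs

The proof in [ABHH] is the only proof of the full statement that I know. It passes to a self-similar interval exchange, renormalizes a family of skew products, and solves a cohomological equation by boundedness and oscillation estimates. It then glues the solution across zippered rectangles.

For measurable eigenfunctions, it imports Solomyak's theory of self-similar tiling flows [So1, So2], which extends work of Host [Ho]. That theory gives part 1, and continuity in the tiling topology. The simplicity of $\beta$ as an eigenvalue on cohomology is imported from Perron–Frobenius theory.

Parts of the theorem can also be reached by other known methods. Veech's criterion [V1] gives a necessary condition on eigenvalues. It is usually proved with Rokhlin towers; see [AD], and see [Fo2] for an analytic treatment. Franks [Fr] and Fathi [Fa] construct semiconjugacies from $\rho$ to toral automorphisms, and Boyland [Bo] gives an account that includes their Hölder regularity. Arnoux [Ar] treated the Arnoux–Yoccoz example.

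### What is new

The contribution is the proof. It uses no interval exchange, Markov partition, substitution or tower, and it does not use minimality or unique ergodicity. Beyond basic measure theory and linear algebra, it needs only the fact that a cohomology class on a compact Riemann surface has a harmonic representative. The two main steps are short.

- **Measurable eigenfunctions (Lemma 2).** If $f$ is an eigenfunction, then $f\circ\rho^n$ is almost invariant under the *stable* flow. Following it around one closed path gives the arithmetic condition of Veech, Host and Solomyak. The rescaling trick is the one behind the Mautner phenomenon. I have not seen it used in this way.
- **Continuous eigenfunctions (Lemma 5).** We integrate the unstable coordinate along paths that become short under $\rho^{-n}$. One estimate gives convergence, the eigenfunction equation and continuity, including at cone points. This is a path version of Franks's telescoping argument.

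The remaining lemmas are known facts, and we prove them too. The proof also gives explicit generators of $E$ and a Hölder exponent. It never replaces $\rho$ by a power.

## 2. Proof of the theorem

Let $(u,v)$ be local coordinates with respect to the basis $w^u,w^s$. We use the metric $du^2+dv^2$ and the complex structure $u+iv$. The forms $du,dv$ are globally defined and closed, and
$$\rho^*du=\beta\,du,\qquad \rho^*dv=\beta^{-1}dv .$$
Let $h_s$ be the flow with velocity $w^s$. Both flows are defined for all time at almost every point. They preserve $\mu$, as does $\rho$, and
$$\rho\,\phi_t=\phi_{\beta t}\,\rho,\qquad \rho\, h_s=h_{s/\beta}\,\rho .$$

Write $\|x\|$ for the distance from $x$ to $\mathbb Z$. Define
$$\Lambda=\Big\{\int_\gamma du:\ \gamma\text{ a loop in }S\Big\},\qquad G=\big\{c\in\mathbb R:\ \|c\beta^n\lambda\|\to0\text{ for all }\lambda\in\Lambda\big\}.$$
We will show that $E\subset G$, compute $G$, and construct a continuous eigenfunction for each $c\in G$.

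### Step 1. Measurable eigenfunctions

For every $f\in L^2$ we have $\|f\circ h_s-f\|_2\to0$ as $s\to0$. This is clear for continuous $f$, and follows in general by density.

Now suppose $f\circ\phi_t=e(ct)f$, and put $f_n=f\circ\rho^n$. For fixed $s$ and $t$,
$$f_n\circ\phi_t=e(c\beta^nt)f_n,\qquad \|f_n\circ h_s-f_n\|_2=\|f\circ h_{s/\beta^n}-f\|_2\xrightarrow[n\to\infty]{}0. \tag{1}$$

**Lemma 1.** *The flow $\phi$ is ergodic.*

*Proof.* Let $f\in L^2$ be invariant. Let $R\subset S\setminus\Sigma$ be an open coordinate rectangle whose $v$-side has length $b$, and let $m_n(R)$ be the mean of $f_n$ on $R$. On $R$, the function $f_n$ depends only on $v$. Jensen's inequality, (1) and dominated convergence give
$$\int_R|f_n-m_n(R)|^2\,d\mu\le\frac1b\int_{-b}^b\|f_n\circ h_s-f_n\|_2^2\,ds\longrightarrow0 .$$
Hence $m_n(R)-m_n(R')\to0$ when $R$ and $R'$ overlap. Since $S\setminus\Sigma$ is connected, this holds for any two rectangles. So $f_n-m_n(R)\to0$ in measure on all of $S$. As $\rho$ preserves $\mu$, also $f-m_n(R)\to0$ in measure, and $f$ is constant. ∎

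It follows that $E$ is a group, and that eigenfunctions $\psi$ with the same eigenvalue differ by a constant.

**Lemma 2.** *$E\subset G$.*

*Proof.* Let $f\circ\phi_t=e(ct)f$ with $|f|=1$, and let $\lambda=\int_\gamma du\in\Lambda$. Deform $\gamma$ into a loop that avoids $\Sigma$ and consists of alternating unstable and stable segments. Let their signed lengths be $t_1,s_1,\dots,t_k,s_k$, so that $\sum t_j=\lambda$. The map
$$T=h_{s_k}\phi_{t_k}\cdots h_{s_1}\phi_{t_1}$$
preserves $\mu$. Near the starting point of the loop, $T$ is a translation with a fixed point. So $T$ is the identity on a small disc $U$. Applying (1) to each factor of $T$ gives
$$|1-e(c\beta^n\lambda)|\,\mu(U)^{1/2}\le\|f_n\circ T-e(c\beta^n\lambda)f_n\|_2\le\sum_j\|f_n\circ h_{s_j}-f_n\|_2\longrightarrow0 .\qquad∎$$

### Step 2. Computing $G$

The group $\Lambda$ is finitely generated. It is nonzero, since otherwise $u$ would be a nonconstant harmonic function on $S$. Since $\rho$ permutes the loops in $S$, we have $\beta\Lambda=\Lambda$.

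Arrange a $\mathbb Z$-basis of $\Lambda$ in a column vector $\boldsymbol\lambda$. Then
$$B\boldsymbol\lambda=\beta\boldsymbol\lambda$$
for an integer matrix $B$ with integer inverse. So $\beta$ is an algebraic unit. Let $d\ge2$ be its degree, and let $K=\mathbb Q(\beta)$.

The next fact is known; compare [KS, Mc]. We prove it by comparing Hodge norms, in the spirit of [Fo1, Mc].

**Lemma 3.** *$\Lambda$ has rank $d$. Hence the characteristic polynomial of $B$ is the minimal polynomial of $\beta$.*

*Proof.* The rational span $\mathbb Q\Lambda$ is a vector space over $K$. Choose a nonzero $K$-linear map $\ell:\mathbb Q\Lambda\to K\subset\mathbb R$. It suffices to show that $\ell$ is injective.

Let $\alpha=\alpha_1\,du+\alpha_2\,dv$ be the real harmonic form with periods $\int_\gamma\alpha=\ell(\int_\gamma du)$. Since $\ell$ commutes with multiplication by $\beta$, the form
$$\alpha'=\beta^{-1}\rho^*\alpha=(\alpha_1\circ\rho)\,du+\beta^{-2}(\alpha_2\circ\rho)\,dv$$
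has the same periods. A harmonic form minimizes the $L^2$ norm in its cohomology class, so
$$\|\alpha_1\|_2^2+\|\alpha_2\|_2^2\le\|\alpha_1\|_2^2+\beta^{-4}\|\alpha_2\|_2^2 .$$
(The cone points cause no difficulty. In conformal coordinates $z$ with $u+iv=z^k$, the map $\rho$ is homogeneous of degree one, hence Lipschitz. So $\alpha'-\alpha=dg$ with $g$ Lipschitz in conformal charts, and $dg\perp\alpha$ by Stokes' theorem.)

Thus $\alpha_2=0$. The function $\alpha_1-i\alpha_2$ is holomorphic on $S\setminus\Sigma$ and real, so it is constant. Therefore $\ell$ is multiplication by a constant, which is nonzero because $\ell\ne0$. ∎

The next lemma is the classical argument of Pisot and Vijayaraghavan [Ca, Ch. VIII]. Let $q$ be the largest modulus of a conjugate of $\beta$ other than $\beta$.

**Lemma 4.** *If $G\neq\{0\}$, then $\beta$ is Pisot. If $\beta$ is Pisot, then $G\cong\mathbb Z^d$, and $\|c\beta^n\lambda\|=O(q^n)$ for each $c\in G$ and $\lambda\in\Lambda$.*

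*Proof.* Let $W=\{w\in\mathbb R^d:B^nw\to0\}$. This subspace is invariant under $B^{\pm1}$. It contains neither $\boldsymbol\lambda$ nor any nonzero integer vector. We claim that
$$c\in G\iff c\boldsymbol\lambda\in\mathbb Z^d+W. \tag{2}$$
The implication $\Leftarrow$ follows by applying $B^n$. For $\Rightarrow$, write $B^n(c\boldsymbol\lambda)=m_n+\varepsilon_n$ with $m_n\in\mathbb Z^d$ and $\varepsilon_n\to0$. The vectors $\varepsilon_{n+1}-B\varepsilon_n$ are integral and tend to $0$, so they vanish for all $n\ge N$, say. Then $\varepsilon_N\in W$, and applying $B^{-N}$ proves (2).

Suppose $0\ne c\in G$. By (2), the invariant subspace $\mathbb R\boldsymbol\lambda\oplus W$ contains a nonzero integer vector. The $B$-orbit of this vector spans $\mathbb Q^d$, because the characteristic polynomial of $B$ is irreducible. So $\mathbb R^d=\mathbb R\boldsymbol\lambda\oplus W$, which says exactly that $\beta$ is Pisot.

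Conversely, suppose $\mathbb R^d=\mathbb R\boldsymbol\lambda\oplus W$. Each $m\in\mathbb Z^d$ lies in $c\boldsymbol\lambda+W$ for a unique $c$. The homomorphism $m\mapsto c$ is injective, and its image is $G$ by (2). The rate of convergence follows from (2), since $B^nw=O(q^n)$ for $w\in W$. ∎

### Step 3. Continuous eigenfunctions

**Lemma 5.** *Let $\beta$ be Pisot and $c\in G$. There is a continuous $\psi:S\to\mathbb T$ such that $\psi(\phi_tx)=\psi(x)+ct$ whenever $\phi_tx$ is defined.*

*Proof.* Let $D$ be the diameter of $S$. For a path $\gamma$, let $L_n(\gamma)$ be the length of $\rho^{-n}\gamma$. Note that $L_n\le|\beta|L_{n+1}$ and
$$\int_\gamma du=\beta^n\int_{\rho^{-n}\gamma}du .$$
Loops of bounded length lie in finitely many homology classes. So Lemma 4 gives a constant $C$ such that, for all $n\ge0$,
$$\Big\|c\int_\gamma du\Big\|\le Cq^n\quad\text{for every loop }\gamma\text{ with }L_n(\gamma)\le(|\beta|+2)D. \tag{3}$$

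Fix $x_0\in S$. For each $x$ and $n$, choose a path $\gamma_n(x)$ from $x_0$ to $x$ with $L_n\le D$. For example, apply $\rho^n$ to a shortest path from $\rho^{-n}x_0$ to $\rho^{-n}x$. Put
$$\psi(x)=\lim_{n\to\infty}\ c\int_{\gamma_n(x)}du\pmod 1 .$$
The paths $\gamma_n(x)$ and $\gamma_{n+1}(x)$ form a loop to which (3) applies. So the limit exists, and the error at stage $n$ is at most $Cq^n/(1-q)$.

Let $\gamma$ be any path from $x$ to $y$ with $L_n(\gamma)\le D$. Applying (3) to the loop formed by $\gamma_n(x)$, $\gamma$ and $\gamma_n(y)$ gives
$$\Big\|\psi(y)-\psi(x)-c\int_\gamma du\Big\|\le C'q^n,\qquad C'=C+\frac{2C}{1-q}. \tag{4}$$

If $\gamma$ is the orbit segment from $x$ to $\phi_tx$, then $L_n(\gamma)=|t|\,|\beta|^{-n}$. So (4) holds for all large $n$, and $\psi(\phi_tx)=\psi(x)+ct$.

If $\operatorname{dist}(x,y)\le D|\beta|^{-n}$, then a shortest path from $x$ to $y$ has $L_n\le D$. So (4) gives
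$$\|\psi(y)-\psi(x)\|\le C'q^n+|c|D|\beta|^{-n}. \tag{5}$$
Thus $\psi$ is continuous. ∎

### Step 4. Conclusion

**Parts 1 and 2.** If $\beta$ is not Pisot, then $E\subset G=\{0\}$ by Lemmas 2 and 4. If $\beta$ is Pisot, then $E=G\cong\mathbb Z^d$ by Lemmas 2, 4 and 5. By Lemma 1, every eigenfunction differs by a constant from one constructed in Lemma 5, so it is continuous.

**Part 3.** A generating $d$-tuple $\mathbf c$ of $E\cong\mathbb Z^d$ is a basis, so its entries are rationally independent. Since $\beta G=G$, there is $A\in GL_d(\mathbb Z)$ with $A\mathbf c=\beta\mathbf c$. The eigenvalues of $A$ are the $d$ conjugates of $\beta$, so $A$ is hyperbolic.

Let $\Psi=(\psi_1,\dots,\psi_d)$, where $\psi_j$ is a continuous eigenfunction with eigenvalue $c_j$. Then $\Psi\circ\phi_t=\Psi+t\mathbf c$. The image of $\Psi$ is compact and contains a line in direction $\mathbf c$. Such a line is dense in $\mathbb T^d$, so $\Psi$ is onto.

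Under $\phi_t$, both $\Psi\circ\rho$ and $A\Psi$ increase by $\beta t\mathbf c$. The continuous map $\Psi\circ\rho-A\Psi$ is therefore a constant $b$, by Lemma 1. Since $\det(A-I)\neq0$, there is $z\in\mathbb T^d$ with $(A-I)z=b$. Replacing $\Psi$ by $\Psi+z$ gives $\Psi\circ\rho=A\Psi$.

**Part 4.** The function $a\cdot\Psi+b$ is an eigenfunction with eigenvalue $a\cdot\mathbf c$. Each eigenvalue equals $a\cdot\mathbf c$ for exactly one $a\in\mathbb Z^d$, and it determines its eigenfunction up to a constant. This completes the proof of the theorem. ∎

**Two by-products.** Suppose $\beta$ is Pisot.

- Let $\kappa$ be the row vector with $\kappa B=\beta\kappa$ and $\kappa\boldsymbol\lambda=1$. It annihilates $W$, so the isomorphism in Lemma 4 is $m\mapsto\kappa m$. Thus the entries of $\kappa$ form a basis of $E$.
- Since $\beta$ is a unit, $q\ge|\beta|^{-1}$. By (5), every eigenfunction is Hölder with exponent $\log(1/q)/\log|\beta|$.

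## 3. Consequences for prisms

For completeness, we derive the prism results of [ABHH]: Theorem 1.2, Corollary 1.9 and Theorem 1.1. Nothing here is used in Section 2. As in [ABHH], the method is Furstenberg's [Fu].

For any straight-line flow $\phi$ on a translation surface $S$, the *prism flow* on $S\times\mathbb T$ is
$$\Phi^s_t(x,r)=(\phi_tx,\ r+st).$$
We use three classical facts.

- **(F1)** If $\phi$ is minimal and has no saddle connection, doubling its separatrices gives a continuous minimal flow on a compact metric space $\hat S$ that factors onto $S$. The two copies of a separatrix are asymptotic away from the cone point. This is the suspension of Keane's construction [Ke].
- **(F2)** The unstable flow of an affine pseudo-Anosov map has no saddle connection, and is minimal and uniquely ergodic [FLP].
- **(F3)** On every translation surface, the flow in almost every direction has these same three properties [KMS].

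**Proposition 6.**

(a) *If $\phi$ is uniquely ergodic, then $\Phi^s$ is uniquely ergodic if and only if no $ns$, with $n\in\mathbb Z\setminus\{0\}$, is an eigenvalue of $\phi$.*

(b) *If $\phi$ is minimal and has no saddle connection, then $\Phi^s$ is minimal if and only if no such $ns$ has a continuous eigenfunction.*

The hypotheses on $\phi$ are not written in [ABHH, Theorem 1.2], but they are needed. A periodic direction on a torus violates both conclusions. For saddle connections, take an irrational flow on a torus and cross-glue two generically placed slits parallel to the flow. This changes only finitely many orbits, but makes every nonconstant eigenfunction discontinuous.

*Proof.* (a) Any $\Phi^s$-invariant probability measure $\nu$ projects to $\mu$. By invariance, the conditional expectations $g_n(x)=\mathbb E_\nu[e(nr)\mid x]$ satisfy $g_n\circ\phi_t=e(nst)g_n$. If no $ns$ is an eigenvalue, then $g_n=0$ for all $n\ne0$, so $\nu=\mu\times dr$. Conversely, if $\psi$ has eigenvalue $ns$, then $1+\cos2\pi(\psi(x)-nr)$ is the density of a second invariant probability measure.

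(b) If $\psi$ is continuous with eigenvalue $ns$, then $\psi(x)-nr$ is continuous, invariant and nonconstant. So $\Phi^s$ is not minimal.

Conversely, if $\Phi^s$ is not minimal, its lift to $\hat S\times\mathbb T$ has a proper minimal set $Y$, which projects onto $\hat S$. Each vertical translate of $Y$ is equal to $Y$ or disjoint from it. So the fibres of $Y$ are cosets of one proper closed subgroup $\frac1n\mathbb Z/\mathbb Z$. The compact set $\{(x,nr):(x,r)\in Y\}$ is then the graph of a continuous eigenfunction on $\hat S$ with eigenvalue $ns$.

The difference between its values on the two copies of a separatrix is constant in time and tends to zero, so it vanishes (an argument from [AD]). Going around a cone point shows that all its preimages have the same value as well. So the eigenfunction descends continuously to $S$. ∎

**Pisot directions.** In the setting of the theorem with $\beta$ Pisot, (F2) and Proposition 6 show that $\Phi^s$ is minimal and uniquely ergodic when $s\notin\mathbb QE$, and is neither when $s\in\mathbb QE$.

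If $S$ is defined over $K=\mathbb Q(\beta)$, choose $w^u,w^s\in K^2$. Then $\boldsymbol\lambda$ and $\kappa$ have entries in $K$, so $\mathbb QE=K$. The direction $(w^u,s)$ is therefore non-minimal exactly when $s\in K$. This is [ABHH, Corollary 1.9].

**Typical billiard directions.** Let $P$ be a rational polygon with unfolding $S_P$. The billiard in $P\times[0,1]$ with velocity $(\cos\theta,\sin\theta,s)$ unfolds to $\Phi^{s/2}$ on $S_P\times\mathbb T$.

A flow has only countably many eigenvalues, since $L^2$ is separable. By (F3) and Proposition 6(a), the billiard is uniquely ergodic for almost every $\theta$ and all but countably many $s$. The lift to the compact space $\hat S_P\times\mathbb T$ is then uniquely ergodic too, since separatrices carry no finite invariant measure. So every infinite forward trajectory equidistributes, in the usual sense of continuous test functions or sets with null boundary. This is [ABHH, Theorem 1.1(1)].

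**The heptagonal prism.** Let $P$ be the regular heptagon with a horizontal side. Put $\zeta=e^{i\pi/7}$ and $a=2\cos(\pi/7)$, so that $a^3=a^2+2a-1$.

By Veech [V2], the double heptagon has affine automorphisms whose derivatives are the rotation $J$ by $\pi/7$ and the horizontal shear $N$ by $2\cot(\pi/7)$. In the basis $(\zeta^3,\zeta^4)$,
$$(J^3NJ^{-3})(J^4N^{-1}J^{-4})=\begin{pmatrix}1&a\\0&1\end{pmatrix}\begin{pmatrix}1&0\\a&1\end{pmatrix}.$$
The expanding eigenvalue is $a^2+a$, a cubic Pisot number with conjugates $0.643\ldots$ and $0.307\ldots$. Its eigenvector $(a^2-1)\zeta^3+\zeta^4$ has slope
$$\tan\theta=\frac{a^2}{a^2-2}\tan\frac{3\pi}7=6\sin\frac{3\pi}7+6\sin\frac{2\pi}7+2\sin\frac\pi7 .$$

The surface $S_P$ is a finite cover of the double heptagon, branched only over the cone point. There are finitely many such covers of each degree, so a power of the automorphism lifts to $S_P$. Its expansion factor is again cubic Pisot. By (F2) and the theorem, the flow on $S_P$ in direction $\theta$ is uniquely ergodic and has an eigenvalue group $E$ of rank $3$.

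For $s\in2E$, each orbit of $\Phi^{s/2}$ stays in the graph of a continuous eigenfunction. This graph folds to a compact null subset of the prism, so no trajectory is dense. This is [ABHH, Theorem 1.1(2)].
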